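\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\mt}{\emptyset}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Strong covariance and the reduced Hao--Ng isomorphism]{On strong covariance at a finite stage and the reduced Hao--Ng isomorphism for product systems}
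\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kakariadis and Paraskevas that the tensor algebra and the reduced strong covariant algebra of a product system commute with reduced crossed products by generalised gauge actions.
It applies to every product system over a submonoid of a group, and it includes the extension to locally compact groups due to Paraskevas.
The main observation is that the limit defining strong covariance is attained at an explicit finite stage.
The isomorphism is then read off from slice maps, without C*-envelopes, uniqueness theorems, or crossed products of Hilbert modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fock covariance}

Fowler's product systems \cite{Fow02} bring together the algebras of Pimsner \cite{Pim97} and the semigroup algebras of Nica \cite{Nic92}.
We work in the wider setting of Kakariadis and Paraskevas \cite{KP25}.
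There, a product system over a submonoid $P$ of a discrete group $G$ is a family $X=\{X_p\}_{p\in P}$ of closed subspaces of a C*-algebra, such that $A:=X_e$ is a C*-subalgebra and
\begin{equation}\label{eq:ps}
X_p\cdot X_r\subseteq X_{pr}, \qquad X_p^*\cdot X_{pr}\subseteq X_r \qquad (p,r\in P).
\end{equation}
Neither saturation nor non-degeneracy is assumed.

Let $\T(X)$ be the universal C*-algebra for the representations of $X$, and let $\T_\la(X)$ be the C*-algebra of the Fock representation.
A representation is Fock covariant when it satisfies all relations of degree $e$ that hold in $\T_\la(X)$.
These relations were determined in \cite{DKKLL22} for compactly aligned systems over right LCM semigroups, and by Laca and Sehnem \cite{LS22} for semigroup algebras.
The general answer is the first main result of \cite{KP25}.
It is phrased through the cores $\BK_\Bx\subseteq\T(X)$, which are indexed by the family $\J$ of constructible ideals of Li \cite{Li12}.

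\medskip
\noindent
{\bf Theorem A.} (Theorem \ref{T:fock})
\emph{An injective representation $t$ of a product system $X$ is Fock covariant precisely when the following hold:
\begin{enumerate}
\item $t_*$ vanishes on $\BK_\mt$.
\item If $\F\subseteq\J$ is finite and $\cap$-closed with $\bigcup\F\neq\mt$, and the elements $b_\Bx\in\BK_\Bx$, $\Bx\in\F$, satisfy $\sum_{\Bx\ni r}t_*(b_\Bx)t_r(X_r)=(0)$ for every $r\in\bigcup\F$, then $\sum_{\Bx\in\F}t_*(b_\Bx)=0$.
\end{enumerate}}
\medskip

We include a proof so that both main results of \cite{KP25} are covered.
It is the original argument with the two directions merged, and it shows that the equivariance assumed there can be dropped.
In \cite{KP25} this theorem is a tool for the Hao--Ng isomorphism, which is our main concern.
Our proof of the latter does not need it.

\subsection{The Hao--Ng isomorphism problem}

The analogue of the Cuntz--Pimsner algebra for a product system is Sehnem's covariance algebra $A\times_XP$ \cite{Seh19}, together with its reduced version $A\times_{X,\la}P$ \cite{DKKLL22}.
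A \emph{generalised gauge action} of a locally compact group $\fH$ is a point-norm continuous action $\al$ on $\T_\la(X)$ that preserves the copy of every $X_p$.
It produces a new product system $X\rtimes_{\al,\la}\fH$, and the reduced Hao--Ng problem is to identify the reduced covariance algebra of this system with the reduced crossed product of $A\times_{X,\la}P$.

For $P=\mathbb{Z}_+$, Hao and Ng \cite{HN08} treated amenable groups.
Following the C*-envelope method of Katsoulis and Ramsey \cite{KR19}, Katsoulis \cite{Kat17} treated discrete groups, and Dor-On and Thompson \cite{DT25} treated locally compact groups acting on non-degenerate correspondences.
Mukohara and Suzuki \cite{MS26} gave a short selfadjoint proof for all correspondences, based on Katsura's gauge-invariant uniqueness theorem.
For other semigroups, results on compactly aligned systems appear in \cite{DK20, DKKLL22}.
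The theorem below is due to Kakariadis and Paraskevas \cite[Theorem B]{KP25} for discrete $\fH$, except for its first isomorphism, and to Paraskevas \cite[Theorems A and B]{Par26} in the form stated.

\medskip
\noindent
{\bf Theorem B.} (Theorem \ref{T:haong})
\emph{Suppose that $X$ is a product system over a submonoid $P$ of a discrete group, and that $\al$ is a generalised gauge action of a locally compact group $\fH$.
Then the inclusion of $X\rtimes_{\al,\la}\fH$ in $\T_\la(X)\rtimes_{\al,\la}\fH$ induces a $*$-isomorphism and, by restriction, a completely isometric isomorphism
\[
\T_\la(X\rtimes_{\al,\la}\fH)\simeq\T_\la(X)\rtimes_{\al,\la}\fH,
\qquad
\T_\la(X\rtimes_{\al,\la}\fH)^+\simeq\T_\la(X)^+\rtimes_{\al,\la}\fH .
\]
Moreover $\al$ descends to an action $\dot\al$ on $A\times_{X,\la}P$, and the first map descends to a $*$-isomorphism
\[
(A\rtimes_{\al,\la}\fH)\times_{X\rtimes_{\al,\la}\fH,\la}P\simeq(A\times_{X,\la}P)\rtimes_{\dot\al,\la}\fH .
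\]}
\medskip

The proof in \cite{KP25} combines Theorem A with maximal dilations and with Sehnem's description of the C*-envelope of $\T_\la(X)^+$ \cite{Seh22}.
The closest to ours, and the simplest that we know, is the proof in \cite{Par26}, which has three stages.
First, crossed products of equivariant Hilbert modules are used to identify the Fock module of $X\rtimes_{\al,\la}\fH$.
Next, the canonical representation of this system in $(A\times_{X,\la}P)\rtimes_{\dot\al,\la}\fH$ is shown to be strong covariant and injective, and to admit a normal coaction.
Finally, the main results of \cite{Seh19} are invoked to obtain faithfulness.

We replace the first stage by an equality of Hilbert spaces, and the other two by a single formula.
In degree $e$, the kernel of the quotient map $q\colon\T_\la(X)\to A\times_{X,\la}P$ is given by the condition $\lim_F\|b|_{X_F}\|=0$, where the submodules $X_F$ of the Fock module are indexed by the finite sets $F\subseteq G$.
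A word of degree $e$ in the generators traces a loop in $G$, and the words whose loop stays in $F$ span a C*-algebra $\D_F$.
We show in Theorem \ref{T:norm} that no limit is needed on this algebra:
\begin{equation}\label{eq:intro}
\|q(b)\|=\|b|_{X_F}\| \qquad (b\in\D_F).
\end{equation}
So an element of $\D_F$ lies in $\ker q$ exactly when it vanishes on one fixed subspace.
In a crossed product such a condition can be tested on slices, and one chain of equivalences gives both the existence and the injectivity of the Hao--Ng map.
From the literature we use only textbook facts on C*-algebras, Hilbert modules, regular representations, and Fourier coefficients for Fell bundles.

Several ideas are borrowed.
The proof of \eqref{eq:intro} merges two devices of Sehnem: the finiteness argument of \cite[Proposition 3.5]{Seh19}, and the adaptation of $F$ to a given word in \cite[Lemma 3.6]{Seh19}.
We use neither result, and Remark \ref{R:sehnem} explains how they follow from \eqref{eq:intro}.
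In Proposition \ref{P:spaces}, the case $F=\mt$ and the inclusion $\supseteq$ are Hilbert space versions of steps in \cite{Par26}.
Slice maps and induced representations are standard tools.

Section \ref{S:pre} sets up the definitions and the elementary facts we need.
Section \ref{S:cov} proves Theorem A and formula \eqref{eq:intro}, independently of each other.
Theorem B is deduced in Section \ref{S:haong}.

\section{Preliminaries}\label{S:pre}

Throughout, $P$ is a submonoid of a discrete group $G$, and $X$ is a product system over $P$ as in \eqref{eq:ps}.
Square brackets denote closed linear spans, ideals of C*-algebras are closed, and $*$-representations may be degenerate.
We use the following standard fact.
\begin{itemize}
\item[(L)] If a C*-algebra is the closure of a directed union of C*-subalgebras $\C_i$, then each of its ideals $J$ is the closure of $\bigcup_i(J\cap\C_i)$.
\end{itemize}

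\subsection{Product systems}

A \emph{representation} of $X$ is a family $t=\{t_p\}_{p\in P}$ of linear maps into a C*-algebra, such that $t_e$ is a $*$-homomorphism and
\[
t_p(\xi)t_r(\eta)=t_{pr}(\xi\cdot\eta),\qquad t_p(\xi)^*t_{pr}(\zeta)=t_r(\xi^*\cdot\zeta)
\qquad(\xi\in X_p,\ \eta\in X_r,\ \zeta\in X_{pr}).
\]
It is \emph{injective} if $t_e$ is injective, and then every $t_p$ is isometric.
We write $\hat t$ for the universal representation, $\T(X)$ for its C*-algebra, and $t_*$ for the $*$-homomorphism of $\T(X)$ determined by $t$.

The \emph{Fock representation} $\la$ acts on the Hilbert $A$-module $\F X=\bigoplus_{r\in P}X_r$.
For $\xi\in X_p$ and $\eta\in X_r$ we have $\la_p(\xi)\eta=\xi\cdot\eta\in X_{pr}$, whereas $\la_p(\xi)^*\eta$ equals $\xi^*\cdot\eta\in X_{p^{-1}r}$ if $r\in pP$, and is zero otherwise.
This representation is injective.
It generates the C*-algebra $\T_\la(X)$, and the closed linear span of the $\la_p(X_p)$ is the \emph{tensor algebra} $\T_\la(X)^+$.

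A \emph{letter} is a symbol $\xi$ or $\xi^*$, where $p\in P$ is specified and $\xi\in X_p$; its degree is $p$ or $p^{-1}$, respectively.
A \emph{word} is a non-empty string $w=x_1\cdots x_n$ of letters, its degree is the product of their degrees, and $t(w)$ is its value in a representation $t$.
Let $[\T(X)]_g$ and $[\T_\la(X)]_g$ be the closed spans of the values of the words of degree $g$.
Keeping only the $(gr,r)$-entries of an operator on $\F X$ defines a contractive projection
\[
E_g\colon\T_\la(X)\to[\T_\la(X)]_g
\]
that annihilates the words of every other degree.

A word $w=x_1\cdots x_n$ is \emph{neutral} if it has degree $e$.
In that case we put $d_k:=\deg(x_1\cdots x_k)$, so that $d_0=d_n=e$, and we define
\[
\Gamma(w):=\{d_0,\dots,d_n\}\subseteq G,
\qquad
\Bx(w):=\bigcap_{g\in\Gamma(w)}gP\subseteq P.
\]
Multiplying neutral words concatenates the loops $(d_k)$, and taking adjoints reverses them.
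Hence
\begin{equation}\label{eq:loops}
\Gamma(vw)=\Gamma(v)\cup\Gamma(w),\qquad\Gamma(w^*)=\Gamma(w).
\end{equation}
Now apply the letters of $w$ to $\xi\in X_r$, one at a time from the right.
The vector moves through the summands indexed by $d_n^{-1}r,\dots,d_0^{-1}r$, and it is sent to zero as soon as an index leaves $P$.
Therefore
\begin{equation}\label{eq:word}
\la(w)\xi=
\begin{cases}
x_1\cdot\ldots\cdot x_n\cdot\xi\in X_r&\text{if }r\in\Bx(w),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case each step is one of the defining relations of a representation, so that
\begin{equation}\label{eq:word t}
t(w)t_r(\xi)=t_r(\la(w)\xi)\qquad(r\in\Bx(w),\ \xi\in X_r)
\end{equation}
for every representation $t$.

\subsection{The strong covariant algebra}

For a finite set $F\subseteq G$ and $r\in P$ put $F_r:=\{g\in F\mid r\in gP\}$, and note that $F_r\subseteq F_{rs}$ for $s\in P$.
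Define the ideal
\[
I_{r,F}:=\{a\in A\mid a\cdot X_s=(0)\text{ for all $s\in P$ with }F_{rs}\neq F_r\}.
\]
This is the ideal $I_{r^{-1}(r\vee F)}$ of \cite{KP25, Seh19}, because $F_{rs}\neq F_r$ means that $rs\in gP$ and $r\notin gP$ for some $g\in F$.
A vector $\xi\in X_r$ belongs to $[X_r\cdot I_{r,F}]$ exactly when $\xi^*\cdot\xi\in I_{r,F}$, and so
\begin{equation}\label{eq:XrF}
X_{r,F}:=[X_r\cdot I_{r,F}]=\{\xi\in X_r\mid \xi\cdot X_s=(0)\text{ for all $s\in P$ with }F_{rs}\neq F_r\}.
\end{equation}
Let $X_F:=\bigoplus_rX_{r,F}\subseteq\F X$.
The elements of $[\T_\la(X)]_e$ are $A$-linear and preserve each $X_r$, so they preserve each $X_{r,F}$.
Thus $b\mapsto b|_{X_F}$ is a $*$-homomorphism on $[\T_\la(X)]_e$.
The seminorms $\|b\|_F:=\|b|_{X_F}\|$ decrease as $F$ grows, and we set
\[
N:=\{b\in[\T_\la(X)]_e\mid\lim_F\|b\|_F=0\}.
\]

By definition, $A\times_XP$ is the quotient of $\T(X)$ by the ideal generated by $[\T(X)]_e\cap\la_*^{-1}(N)$.
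The images of the $[\T(X)]_g$ form a Fell bundle, and $A\times_{X,\la}P$ is its reduced C*-algebra.
We need the following about the reduced C*-algebra of a Fell bundle \cite[Chapter 17]{Exe17}.
It contains the fibres isometrically, and they have dense span.
There is a contractive projection $E_g$ onto the $g$-fibre that annihilates the other fibres.
An element $x$ is zero whenever $E_g(x)=0$ for all $g$.

The next proposition unpacks the definition.
It is known, see \cite[Lemma 3.3]{Seh19} and \cite{DKKLL22}, and we give the proof in order to cover all the systems allowed by \eqref{eq:ps}.

\begin{proposition}\label{P:q}
For every product system $X$ there is a $*$-epimorphism $q\colon\T_\la(X)\to A\times_{X,\la}P$ that preserves the generators and satisfies:
\begin{enumerate}
\item $\ker q\cap[\T_\la(X)]_e=N$;
\item $q(x)=0$ if and only if $q(E_g(x))=0$ for all $g\in G$.
\end{enumerate}
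\end{proposition}

\begin{proof}
Since $I_{pr,pF}=I_{r,F}$, a letter of degree $g$ maps $X_F$ into $X_{gF}$, and hence so does every element of $[\T_\la(X)]_g$.
If $x,b,y\in\T_\la(X)$ have degrees $g^{-1},e,g$, it follows that $\|xby\|_F\leq\|x\|\,\|b\|_{gF}\,\|y\|$.
Therefore $E_e$ maps the ideal generated by $N$ into $N$.
For the canonical $*$-epimorphism $j\colon\T(X)\to A\times_{X,\la}P$ we deduce that
\[
j(c)=0\iff\la_*(c)\in N\qquad(c\in[\T(X)]_e).
\]
In particular $\|j(c)\|\leq\|\la_*(c)\|$ on the C*-algebra $[\T(X)]_e$, and then on every $[\T(X)]_g$ by the C*-identity.
So $\|E_g(j(c))\|\leq\|E_g(\la_*(c))\|$ for sums of words, and by continuity for all $c\in\T(X)$.
Hence $\ker\la_*\subseteq\ker j$, and we may write $j=q\circ\la_*$.
The displayed equivalence gives (i), and (ii) holds because $q\circ E_g=E_g\circ q$.
\end{proof}

\subsection{Crossed products}

Let $\al$ be a point-norm continuous action of a locally compact group $\fH$ on a C*-algebra $\C$.
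For a Hilbert space $K$ put $\wt K:=L^2(\fH,K)$.
A $*$-representation $\rho$ of $\C$ on $K$ has a regular representation on $\wt K$, given for $f\in C_c(\fH,\C)$ by
\[
\wt\rho(f)=\int\ol\rho(f(h))U_h\,dh,
\qquad
(\ol\rho(c)\zeta)(k)=\rho(\al_{k^{-1}}(c))\zeta(k),
\qquad
(U_h\zeta)(k)=\zeta(h^{-1}k).
\]
It extends to a $*$-representation of the reduced crossed product $\C\rtimes_{\al,\la}\fH$, which is faithful when $\rho$ is faithful \cite[Section 7.2]{Wil07}.
If $Z\subseteq\C$ is a closed $\al$-invariant subspace, we write $Z\rtimes_{\al,\la}\fH$, or just $Z\rtimes\fH$, for the closure of $C_c(\fH,Z)$ in $\C\rtimes_{\al,\la}\fH$.

For $\phi,\psi\in C_c(\fH)$ define the \emph{slice map}
\[
\si_{\phi,\psi}(f):=\iint\ol{\psi(k)}\,\phi(h^{-1}k)\,\al_{k^{-1}}(f(h))\,dh\,dk\in\C
\qquad(f\in C_c(\fH,\C)).
\]
If $V_\phi\colon K\to\wt K$ is the operator $u\mapsto\phi(\cdot)u$, then
\begin{equation}\label{eq:slice}
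V_\psi^*\,\wt\rho(f)\,V_\phi=\rho(\si_{\phi,\psi}(f)).
\end{equation}
Taking $\rho$ faithful shows that $\si_{\phi,\psi}$ extends to a bounded map $\C\rtimes\fH\to\C$.
The extension satisfies \eqref{eq:slice} for every $\rho$, and it maps $Z\rtimes\fH$ into $Z$.
For discrete $\fH$ and point masses $\phi,\psi$, the slices are just the matrix entries in the regular representation.

\begin{proposition}\label{P:cp}
With this notation, the following hold for every closed subspace $M\subseteq K$ and every closed invariant subspace $Z\subseteq\C$.
\begin{enumerate}
\item For $x\in\C\rtimes\fH$, the operator $\wt\rho(x)$ vanishes on $\wt M$ if and only if $\rho(\si(x))$ vanishes on $M$ for every slice map $\si$.
\item $[\wt\rho(Z\rtimes\fH)\wt M]=L^2(\fH,[\rho(Z)M])$.
\item The operation $Z\mapsto Z\rtimes\fH$ respects adjoints, closed spans of unions, and closed spans of products.
\end{enumerate}
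\end{proposition}

\begin{proof}
Item (i) follows from \eqref{eq:slice}, as the spaces $V_\phi M$ have dense span in $\wt M$ and the spaces $V_\psi K$ have dense span in $\wt K$.

By a partition of unity, the functions $h\mapsto\phi(h)z$, with $\phi\in C_c(\fH)$ and $z\in Z$, have dense span in $C_c(\fH,Z)$ for both the $L^1$-norm and the $L^2$-norm.
Applying $\al_h$ or $\al_{h^{-1}}$ pointwise, we see that the same is true of the functions $h\mapsto\phi(h)\al_h(z)$, and of the functions $h\mapsto\phi(h)\al_{h^{-1}}(z)$.
Let $\U$ be the C*-algebra obtained as the closure of the operators $\int\phi(h)U_h\,dh$.
The first two families show that
\[
[\wt\rho(Z\rtimes\fH)]=[\ol\rho(Z)\,\U]=[\U\,\ol\rho(Z)],
\]
and for faithful $\rho$ this gives (iii).
Since $[\U\wt M]=\wt M$, the left side of (ii) is the closed span of the functions $k\mapsto\phi(k)\rho(\al_{k^{-1}}(z))u$ with $u\in M$.
By density of the third family, it is the closed span of the functions $k\mapsto\rho(f(k))u$ with $f\in C_c(\fH,Z)$ and $u\in M$.
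This is the right side of (ii).
\end{proof}

\section{Covariant representations}\label{S:cov}

\subsection{Fock covariance}

A representation $t$ is \emph{Fock covariant} if $t_*$ vanishes on $\ker\la_*\cap[\T(X)]_e$.
The family $\J$ of constructible ideals consists of $\mt$ and the sets $\Bx(w)$ for neutral $w$.
It is $\cap$-closed by \eqref{eq:loops}.
For $\Bx\in\J$, the \emph{core} $\BK_\Bx$ is the closed span of the $\hat t(w)$ with $w$ neutral and $\Bx(w)=\Bx$.
In \cite{KP25} only alternating words are used.
The cores are the same, since merging two adjacent unstarred letters, or two adjacent starred letters, changes neither $\hat t(w)$ nor $\Bx(w)$.

\begin{theorem}\label{T:fock}
An injective representation $t$ of a product system $X$ is Fock covariant if and only if it satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem A.
\end{theorem}

\begin{proof}
Let $\F\subseteq\J$ be finite and $\cap$-closed, and put $\BB_\F:=\sum_{\Bx\in\F}\BK_\Bx$.
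By \eqref{eq:loops} the cores are selfadjoint and $\BK_\Bx\BK_\By\subseteq\BK_{\Bx\cap\By}$.
If $\Bx$ is maximal in $\F$, then $\F\setminus\{\Bx\}$ is $\cap$-closed and $\BB_{\F\setminus\{\Bx\}}$ is an ideal of the $*$-algebra $\BB_\F$.
The sum of a closed ideal and a C*-subalgebra is closed, so $\BB_\F$ is a C*-algebra by induction on $|\F|$.
These algebras form a directed family with dense union in $[\T(X)]_e$.
By (L), $t$ is Fock covariant if and only if $t_*$ vanishes on every $\ker\la_*\cap\BB_\F$.

For $\F=\{\mt\}$ this requirement is (i), since $\la_*(\BK_\mt)=(0)$ by \eqref{eq:word}.
For the other $\F$, let $b=\sum_{\Bx\in\F}b_\Bx$ with $b_\Bx\in\BK_\Bx$.
Then \eqref{eq:word} and \eqref{eq:word t} give
\[
t_r(\la_*(b)\xi)=\sum_{\Bx\ni r}t_*(b_\Bx)t_r(\xi)\qquad(r\in P,\ \xi\in X_r).
\]
As every $t_r$ is injective, the hypothesis of (ii) says exactly that $\la_*(b)=0$.
So for these $\F$ the requirement is (ii).
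\end{proof}

\subsection{Strong covariance at a finite stage}

For a finite set $F\subseteq G$ let
\[
\D_F=\D_F(X):=[\la(w)\mid w\text{ is neutral and }\Gamma(w)\subseteq F].
\]
By \eqref{eq:loops} these spaces are C*-algebras, and they form a directed family with dense union in $[\T_\la(X)]_e$.
If $\Gamma(w)\subseteq F$, then $r\in\Bx(w)$ means that $\Gamma(w)\subseteq F_r$.
So the case distinction in \eqref{eq:word} depends only on $F_r$, and associativity gives
\begin{equation}\label{eq:assoc}
b(\xi\cdot\eta)=(b\xi)\cdot\eta
\qquad\text{for $b\in\D_F$, $\xi\in X_r$ and $\eta\in X_s$, whenever }F_{rs}=F_r.
\end{equation}

\begin{theorem}\label{T:norm}
Suppose that $X$ is a product system over $P\subseteq G$, and that $F\subseteq F'$ are finite subsets of $G$.
Then
\[
\|b\|_F=\|b\|_{F'}=\|q(b)\|\qquad(b\in\D_F).
\]
\end{theorem}

\begin{proof}
Assume that $b\in\D_F$ does not vanish on $X_F$, say $b\xi\neq0$ with $\xi\in X_{r,F}$.
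There are $s\in P$ with $(b\xi)\cdot X_s\neq(0)$, for instance $s=e$.
Choose one for which $|F'_{rs}|$ is largest, and choose $\eta\in X_s$ with
\[
\zeta:=(b\xi)\cdot\eta\neq0 .
\]
If $\zeta\cdot X_p\neq(0)$, then $(b\xi)\cdot X_{sp}\neq(0)$, and so $F'_{rsp}=F'_{rs}$ by the choice of $s$.
By \eqref{eq:XrF} this says that $\zeta\in X_{rs,F'}$.
On the other hand $b\xi\in X_{r,F}$ and $(b\xi)\cdot X_s\neq(0)$, so \eqref{eq:XrF} forces $F_{rs}=F_r$.
Hence $\zeta=b(\xi\cdot\eta)$ by \eqref{eq:assoc}, and
\[
\langle b^*\zeta,\xi\cdot\eta\rangle=\langle\zeta,\zeta\rangle\neq0 .
\]
Thus $\|b\|_{F'}=\|b^*\|_{F'}\neq0$.

Since $X_{F'}\subseteq X_F$, we have shown that restriction to $X_F$ and restriction to $X_{F'}$ have the same kernel on $\D_F$.
Two $*$-homomorphisms of a C*-algebra with the same kernel define the same seminorm, and the first equality follows.
By Proposition \ref{P:q}(i), the map $q|_{\D_F}$ then has this kernel too, which gives the second equality.
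\end{proof}

\begin{remark}\label{R:sehnem}
Although we do not need them, the embedding and uniqueness properties of \cite[Proposition 3.5 and Lemma 3.6]{Seh19} follow quickly.
Taking $F=\{e\}$ shows that $q\circ\la_e$ is isometric.
Next, \eqref{eq:XrF} and \eqref{eq:assoc} give $b\la_r(\xi)=\la_r(b\xi)$ for $b\in\D_F$ and $\xi\in X_{r,F}$.
So if a $*$-representation of $A\times_{X,\la}P$ is injective on $A$ and annihilates $q(b)$, then $b$ vanishes on $X_F$, and $q(b)=0$.
By (L) the representation is injective on the $e$-fibre.
Only homogeneous elements occur here, so the argument also applies to $A\times_XP$.
\end{remark}

\section{The reduced Hao--Ng isomorphism problem}\label{S:haong}

\subsection{The Fock representation on Hilbert space}

Let $t$ be an injective representation of $X$ on a Hilbert space $K$.
For finite $F\subseteq G$ form the external direct sums
\[
M_F(t):=\bigoplus_{r\in P}[t_r(X_r)t_e(I_{r,F})K]\ \subseteq\ M_\mt(t)=\bigoplus_{r\in P}[t_r(X_r)K].
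\]
The map $\xi\otimes u\mapsto t_r(\xi)u$, for $\xi\in X_r$, is a unitary from $\F X\otimes_{t_e}K$ onto $M_\mt(t)$.
As $t_e$ is faithful, so is the map $x\mapsto x\otimes1$ on the adjointable operators \cite[Chapter 4]{Lan95}.
We obtain a faithful $*$-representation
\[
\La_t\colon\T_\la(X)\to\B(M_\mt(t)),
\]
in which $\La_t(\la_p(\xi))$ sends the $r$-th summand into the $pr$-th by the operator $t_p(\xi)$.
For $b\in[\T_\la(X)]_e$ we have $\La_t(b)t_r(\xi)u=t_r(b\xi)u$ in the $r$-th summand.
Theorem \ref{T:norm} therefore yields
\begin{equation}\label{eq:test}
q(b)=0\iff\La_t(b)\text{ vanishes on }M_F(t)\qquad(b\in\D_F).
\end{equation}

\subsection{Hao--Ng}

Fix a generalised gauge action $\al$ of a locally compact group $\fH$ on $\T_\la(X)$.
For $h\in\fH$, the rule $\al_h(\la_p(\xi))=\la_p(\gamma_h\xi)$ defines bijections $\gamma_h$ of the $X_p$ that respect both operations in \eqref{eq:ps}.
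In particular they preserve every $I_{r,F}$.
Together they form an isometric bijection of $\F X$ that preserves every $X_F$, and $\al_h(x)=\gamma_hx\gamma_h^{-1}$, as one checks on letters.
Hence $\al_h$ preserves $N$ and commutes with every $E_g$.
By Proposition \ref{P:q}, there is an action $\dot\al$ on $A\times_{X,\la}P$ with $\dot\al_h\circ q=q\circ\al_h$.
It agrees on generators with the action used in \cite{KP25}, so the two coincide.

From now on we represent $\T_\la(X)$ faithfully on a Hilbert space $K$, and we let $\T_\la(X)\rtimes\fH$ act on $\wt K$ by the corresponding regular representation.
We write $X_p$ for $\la_p(X_p)\subseteq\B(K)$, and likewise for the ideals of $A$.
By Proposition \ref{P:cp}(iii) the spaces
\[
Y_p:=X_p\rtimes\fH\subseteq\B(\wt K)
\]
form a product system, and $Y$ is by definition $X\rtimes_{\al,\la}\fH$.
Let $\iota$ be its identity representation on $\wt K$.
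Objects attached to $Y$ carry a superscript $Y$.
We apply the previous subsection to the representation $\la$ of $X$ on $K$, and to the representation $\iota$ of $Y$ on $\wt K$.

\begin{proposition}\label{P:spaces}
For every finite $F\subseteq G$ we have $M_F(\iota)=L^2(\fH,M_F(\la))$, summand by summand.
\end{proposition}

\begin{proof}
Fix $r\in P$, and put $I:=I_{r,F}$ and $J:=I^Y_{r,F}$.
By Proposition \ref{P:cp}(ii) we have $[Y_s\wt K]=L^2(\fH,[X_sK])$ for all $s\in P$.
So by Proposition \ref{P:cp}(i), an element $c\in A\rtimes\fH$ satisfies $cY_s=(0)$ if and only if $\si(c)X_s=(0)$ for every slice map $\si$.
Consequently
\[
J=\{c\in A\rtimes\fH\mid\si(c)\in I\text{ for every slice map }\si\}.
\]
In particular $J\supseteq I\rtimes\fH$, and hence $[J\wt K]\supseteq L^2(\fH,[IK])$.
Conversely $I$ vanishes on $[IK]^\perp$, so $J$ vanishes on $L^2(\fH,[IK]^\perp)$ by Proposition \ref{P:cp}(i).
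Since $J$ is selfadjoint, we conclude that $[J\wt K]=L^2(\fH,[IK])$.
One more use of Proposition \ref{P:cp}(ii) gives $[Y_rJ\wt K]=L^2(\fH,[X_rIK])$.
\end{proof}

\begin{theorem}\label{T:haong}
Suppose that $X$ is a product system over a submonoid $P$ of a discrete group $G$, that $\al$ is a generalised gauge action of a locally compact group $\fH$, and that $Y=X\rtimes_{\al,\la}\fH$.
Then $\la^Y_p(y)\mapsto y$ extends to a $*$-isomorphism
\[
\T_\la(Y)\simeq\T_\la(X)\rtimes_{\al,\la}\fH,
\]
which maps $\T_\la(Y)^+$ completely isometrically onto $\T_\la(X)^+\rtimes_{\al,\la}\fH$.
It descends to a $*$-isomorphism
\[
(A\rtimes_{\al,\la}\fH)\times_{Y,\la}P\simeq(A\times_{X,\la}P)\rtimes_{\dot\al,\la}\fH,
\]
which sends $q^Y(\la^Y_p(f))$ to $q\circ f$ for all $p\in P$ and $f\in C_c(\fH,X_p)$.
\end{theorem}

\begin{proof}
Write $\La:=\La_\la$.
By Proposition \ref{P:spaces} with $F=\mt$, the faithful representations $\La_\iota$ of $\T_\la(Y)$ and $\wt\La$ of $\T_\la(X)\rtimes\fH$ act on the same space $\bigoplus_rL^2(\fH,[X_rK])$.
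For $f\in C_c(\fH,X_p)$, both $\La_\iota(\la_p^Y(f))$ and $\wt\La(f)$ send a function $\zeta$ in the $r$-th summand to the function
\[
k\mapsto\int\al_{k^{-1}}(f(h))\,\zeta(h^{-1}k)\,dh
\]
in the $pr$-th summand.
Hence $\la_p^Y(y)\mapsto y$ extends to an injective $*$-homomorphism.
We regard it as an inclusion, so that $\La_\iota=\wt\La$ on $\T_\la(Y)$.

Let each of $Z_1,\dots,Z_n$ be a space $X_p$ or $X_p^*$.
By Proposition \ref{P:cp}(iii), the words of $Y$ with the corresponding pattern of letters have closed span $[Z_1\cdots Z_n]\rtimes\fH$.
The degree and the loop of a word depend only on its pattern.
Taking closed spans over the appropriate patterns gives
\begin{align*}
\T_\la(Y)&=\T_\la(X)\rtimes\fH, & \T_\la(Y)^+&=\T_\la(X)^+\rtimes\fH,\\
[\T_\la(Y)]_g&=[\T_\la(X)]_g\rtimes\fH, & \D_F(Y)&=\D_F(X)\rtimes\fH.
\end{align*}
The top row proves the first two assertions.

Now represent $A\times_{X,\la}P$ faithfully, so that $q$ becomes a $*$-representation of $\T_\la(X)$.
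For $f\in C_c(\fH,\T_\la(X))$, the operator $\wt q(f)$ is the image of $q\circ f$ in the regular representation for $\dot\al$.
So $\wt q$ maps $\T_\la(Y)$ onto $(A\times_{X,\la}P)\rtimes_{\dot\al,\la}\fH$, and it remains to prove that $\ker q^Y=\ker\wt q$.

Let $b\in\D_F(Y)$, and note that all its slices lie in $\D_F(X)$.
Then
\begin{align*}
q^Y(b)=0
&\iff\wt\La(b)\text{ vanishes on }L^2(\fH,M_F(\la))
&&\text{by \eqref{eq:test} and Proposition \ref{P:spaces},}\\
&\iff\La(\si(b))\text{ vanishes on $M_F(\la)$ for all }\si
&&\text{by Proposition \ref{P:cp}(i),}\\
&\iff q(\si(b))=0\text{ for all }\si
&&\text{by \eqref{eq:test},}\\
&\iff\wt q(b)=0
&&\text{by Proposition \ref{P:cp}(i).}
\end{align*}
By (L) the two kernels agree on $[\T_\la(Y)]_e$.
Passing from $y$ to $y^*y$, we see that they agree on every $[\T_\la(Y)]_g$.

Finally, slice maps send $[\T_\la(Y)]_g$ into $[\T_\la(X)]_g$ for all $g$, and so $\si\circ E_g^Y=E_g\circ\si$.
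For $x\in\T_\la(Y)$, Propositions \ref{P:q}(ii) and \ref{P:cp}(i) now give
\begin{align*}
\wt q(x)=0
&\iff q(E_g(\si(x)))=0\text{ for all $g$ and }\si
\iff\wt q(E_g^Y(x))=0\text{ for all }g\\
&\iff q^Y(E_g^Y(x))=0\text{ for all }g
\iff q^Y(x)=0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
We have formed $\T_\la(X)^+\rtimes_{\al,\la}\fH$ inside $\T_\la(X)\rtimes_{\al,\la}\fH$, as in \cite[Theorem B]{KP25}.
Katsoulis and Ramsey form it inside the crossed product of the C*-envelope, and the result is the same \cite[Corollary 3.16]{KR19}.
This can also be seen from \eqref{eq:slice}, with no approximate unit.
In either algebra, the norm of a matrix $(f_{ij})$ over $C_c(\fH,\T_\la(X)^+)$ is the supremum of the norms of the matrices $(\si_{\phi_l,\phi_k}(f_{ij}))_{(i,k),(j,l)}$, taken over the finite orthonormal families $\{\phi_k\}$ in $C_c(\fH)$.
These matrices have their entries in $\T_\la(X)^+$.
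\end{remark}

\end{document}
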